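\documentclass{amsart}
\usepackage{amssymb, enumerate}

\numberwithin{equation}{section}

\newenvironment{enumeratei}{\begin{enumerate}[\upshape (i)]}{\end{enumerate}}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\K[1][*]{\operatorname{K}_{#1}}
\newcommand\spK{\mathbb{K}}
\newcommand\R{\mathrm{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\gm{\mathbb{G}_{\mathrm{m}}}
\newcommand\cP{\mathcal{P}}
\newcommand\fp{\mathfrak{p}}
\newcommand\AB{\mathrm{AB}}
\newcommand\codim{\operatorname{codim}}
\newcommand\fib{\operatorname{fib}}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title[Formality and the Atiyah--Bredon resolution]
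{Equivariant formality and the Atiyah--Bredon resolution\\
in higher algebraic K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{19E08; 14L30}

\begin{abstract}
We show that the action of a diagonalizable group scheme on a regular proper
algebraic space is equivariantly formal in higher K-theory. No projectivity is
assumed, the coefficients are integral, and the base may have mixed
characteristic. We deduce that the equivariant K-theory has a finite resolution
built from the fixed loci of subtori. For an arbitrary action on a regular space
we determine exactly how much of this resolution is exact. We also prove a
stable form of the Bia\l ynicki-Birula formula, and a Chang--Skjelbred theorem
for split reductive groups.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $G$ be a diagonalizable group scheme of finite type over an excellent
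noetherian base $S$. Call $T$ its largest subtorus and $n$ the dimension of $T$.
Let $G$ act on a regular separated algebraic space $X$ of finite type over $S$.

Vezzosi and Vistoli showed in \cite{vevi} how to recover the equivariant
K-theory ring $\K(X,G)$ from the strata on which the stabilizers have constant
dimension. When $X$ is proper one expects much more: $\K(X,G)$ should behave
like a free module over the representation ring of $T$, it should determine the
ordinary K-theory of $X$ when $G = T$, and it should be computable from the
fixed loci.

Results of this kind are usually obtained from the Bia\l ynicki-Birula
decomposition \cite{bb1}, by adding one cell at a time. This is how Merkurjev
treats smooth projective varieties in \cite{merk}. It is also the method of
\cite[Section~5]{vevi}, whose results are stated for smooth schemes over a
perfect field that are proper, or more generally have ``enough limits''. The
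method requires an ordering of the cells in which all initial unions are closed.
Such an ordering exists when $X$ is projective \cite{bb2}. For a smooth complete
variety there may be none, as Jurkiewicz discovered (\cite{jur}; see \cite{golo}
for a recent account). In \cite[Subsection~5.4]{vevi} the cells are ordered by
dimension, and so the argument there does not cover the actions for which no
suitable ordering exists.

In this paper we dispense with the cells. Our notion of an action with enough
limits (Definition~\ref{def:limits}) includes all the actions so named in
\cite{vevi}, and all actions on spaces that are proper over $S$.

\begin{maintheorem}[The formality theorem]\label{main:formal}
Suppose that the action of $G$ on $X$ has enough limits. Then the homomorphism of
$\R G$-modules
    \[
    \K(X,G)\otimes_{\R(G/T)} \R G \longrightarrow \K(X,G)
    \]
given by multiplication has an $\R G$-linear section.
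\end{maintheorem}

For a torus this says that $\K(X,T)$ is a direct summand of a module of the form
$N\otimes_{\ZZ}\R T$. One cannot ask for freeness, since the K-groups of the base
are in general not free abelian groups.

Our second result explains what such a statement is good for. In
Section~\ref{sec:resolution} we associate with every action a complex
    \begin{equation}\label{eq:AB}\tag{$*$}
    0 \longrightarrow \K(X,G) \longrightarrow \AB^0 \longrightarrow \AB^1
    \longrightarrow \cdots \longrightarrow \AB^n \longrightarrow 0 .
    \end{equation}
Here $\AB^0 = \K(X^T,G)$. The term $\AB^i$ is a sum, over subtori $U$ of
codimension~$i$, of the K-theory of $X^U$ relative to the fixed loci of the
larger subtori.

\begin{maintheorem}[The resolution theorem]\label{main:resolution}
For an arbitrary action of $G$ on $X$, and $1 \le d \le n$, the following
conditions are equivalent.
\begin{enumeratei}
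\item The sequence $0 \to \K(X,G) \to \AB^0 \to \cdots \to \AB^{d-1}$ is exact.
\item If $\chi_1,\dots,\chi_c$ are linearly independent characters of $G$, with
$c \le d$, then $1-\chi_1,\dots,1-\chi_c$ is a weakly regular sequence on
$\K(X,G)$.
\item The restriction $\K(X,G) \to \K(X,H)$ is surjective for every
diagonalizable subgroup $H\subseteq G$ such that $G/H$ is a torus of dimension at
most $d$.
\end{enumeratei}
If they hold for $d = n$, the whole complex \eqref{eq:AB} is exact. This is the
case whenever the action has enough limits.
\end{maintheorem}

For $d = 2$, condition (i) says that $\K(X,G)$ embeds in $\K(X^T,G)$ as the
intersection of the images of the rings $\K(X^U,G)$ with $\codim U = 1$. This is
the conclusion of \cite[Theorem~2 and Theorem~5.4]{vevi}, for which we thus have
a necessary and sufficient condition. Condition (ii) for $d = n$ implies that the
Merkurjev spectral sequence degenerates. So
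\cite[Corollary~5.11 and Theorem~5.19]{vevi} are true as stated, and they hold for
regular algebraic spaces over $\ZZ$ as well.

In topology, the complex \eqref{eq:AB} is due to Atiyah \cite[Lecture~7]{atiyah}
and Bredon \cite{bredon}. The model for Theorem~\ref{main:resolution} is the
theorem of Allday, Franz and Puppe on partial exactness in equivariant cohomology
with coefficients in a field (\cite{afp1}, \cite{afp2}), and our depth argument
is an adaptation of theirs and of Atiyah's. For integral cohomology, Franz and
Puppe \cite{frpu} need connectedness hypotheses on the stabilizers. None is needed
here, and we do not assume that the K-groups are finitely generated or
torsion-free. For smooth toric varieties, the degeneration of the Merkurjev
spectral sequence was characterized by Baggio \cite{baggio}.

For a smooth projective variety the Bia\l ynicki-Birula decomposition also gives
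an isomorphism of graded groups $\K(X)\simeq\K(X^T)$. In general we obtain a
stable isomorphism.

\begin{maintheorem}\label{main:stable}
Suppose that a split torus $T$ acts on $X$ with enough limits. Then for some
integer $m$ there is an isomorphism of graded abelian groups
    \[
    \K(X)\oplus \K(X^T)^{\oplus m} \simeq \K(X^T)^{\oplus (m+1)} .
    \]
In particular, if\/ $\K[i](X^T)$ is finitely generated, then
$\K[i](X)\simeq\K[i](X^T)$.
\end{maintheorem}

Finally, the description by subtori of codimension~1 extends to noncommutative
groups, still with integral coefficients.

\begin{maintheorem}\label{main:reductive}
Let a split reductive group scheme $\Gamma$ act on $X$, and suppose that its split
maximal torus $T$ acts with enough limits. Then the restriction
$\K(X,\Gamma)\to\K(X^T,T)$ is injective. Its image is the intersection of the
images of the rings $\K\bigl(X^U,\mathrm{Z}_\Gamma(U)\bigr)$, where $U$ ranges over
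the subtori of codimension~1 in $T$ and $\mathrm{Z}_\Gamma(U)$ is the centralizer.
\end{maintheorem}

A statement of this type for rational equivariant cohomology is due to Brion
\cite{brion}. We pass from $T$ to $\Gamma$ by means of Demazure operators, as
Harada, Landweber and Sjamaar do in topological K-theory \cite{hls}.

These results complete and extend the theory of \cite[Section~5]{vevi}, but they
fall short of a full Bia\l ynicki-Birula theorem for proper spaces. We do not
know whether one can always take $m = 0$ in Theorem~\ref{main:stable}, and we
prove no corresponding decomposition of the Chow motive or of the derived
category of $X$.

\subsection*{Description of contents}
Section~\ref{sec:notation} lists the known results that we use.
Section~\ref{sec:preliminary} collects some algebra of representation rings.

In Section~\ref{sec:limits} we prove Theorem~\ref{main:formal}. The section that
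it asks for is given by the closure of the graph of the action, which is
invariant under a group larger than $G$. Degenerating the diagonal along the
action is a familiar device; see for example \cite{brion} and \cite{drga}.

Theorem~\ref{main:resolution} is proved in Section~\ref{sec:resolution}, where we
also show that exactness can fail at any prescribed place.
Sections~\ref{sec:fixed} and~\ref{sec:reductive} contain the proofs of
Theorems~\ref{main:stable} and~\ref{main:reductive}.

\section{Notations and conventions}\label{sec:notation}

The base scheme $S$ is connected, separated, noetherian and excellent. Products
are taken over $S$. A \emph{$G$-space} is a regular algebraic space, separated
and of finite type over $S$, with an action of $G$.

We write $\widehat G$ for the group of characters of $G$, and
$\R G = \ZZ\widehat G$. Subgroups of $G$ are always those corresponding to
quotients of $\widehat G$. The stabilizer of a geometric point of a $G$-space is
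the base change of a unique such subgroup, with which we identify it. The
\emph{toral part} of a subgroup is its largest subtorus. Characters are
\emph{linearly independent} if they are so in $\widehat G\otimes\QQ$.

If $\fp$ is a prime ideal of $\R G$, we denote by $G_\fp$ the intersection of the
kernels of the characters $\chi$ with $1-\chi\in\fp$. So $\codim G_\fp\ge c$ if
and only if there are linearly independent characters $\chi_1,\dots,\chi_c$ with
$1-\chi_j\in\fp$ for all $j$.

\subsection{Equivariant K-theory}

Let $\spK(X,G)$ be the K-theory spectrum of equivariant perfect complexes on a
$G$-space $X$, and $\K(X,G)$ the direct sum of its homotopy groups. Since $X$ is
regular, this is also the K-theory of equivariant coherent sheaves
(\cite[Proposition~1.1]{vevi}). The spectra $\spK(X,G)$ are contravariant in $X$,
as modules over the K-theory spectrum of equivariant perfect complexes on $S$.
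Hence the homotopy groups of any homotopy limit formed from them are
$\R G$-modules.

We will use the following facts. The first holds also for nondiagonalizable flat
affine group schemes of finite type.

\begin{enumerate}[\upshape (K1)]
\item An invariant closed subspace and its complement give a long exact
localization sequence in the K-theory of equivariant coherent sheaves. Pullback
to an equivariant vector bundle, or to an equivariant torsor under one, is an
isomorphism. If $H\subseteq G$ is a flat closed subgroup, then
$\K(X\times G/H,G) = \K(X,H)$ (\cite[2.7, 4.1 and 6.2]{th87}).

\item If a subtorus $U$ acts trivially on $X$, the decomposition into weight
spaces identifies $\spK(X,G)$, naturally in $X$, with a direct sum of copies of
$\spK(X,G/U)$ indexed by $\widehat U$. On homotopy groups this gives
$\K(X,G) = \K(X,G/U)\otimes_{\R(G/U)}\R G$.

\item Only finitely many subtori occur as toral parts of stabilizers
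(\cite[Proposition~4.10]{th86}). The fixed locus $X^H$ of a subgroup $H$ is a
regular closed subspace, and the trivial character of $H$ does not occur in its
normal bundle (\cite[Proposition~3.1]{th92}).

\item For each prime $\fp$ of $\R G$, the restriction
$\K(X,G)_\fp\to\K(X^{G_\fp},G)_\fp$ is an isomorphism
(\cite[Th\'eor\`eme~2.1, Lemmes~3.2 and~3.3]{th92}). Consequently so is
$\K(X,G)_\fp\to\K(X^V,G)_\fp$ for every subtorus $V\subseteq G_\fp$.

\item If $i\colon Y\to X$ is the embedding of a regular invariant closed subspace
with normal bundle $N$, then $i^*i_*$ is multiplication by $\lambda_{-1}(N^\vee)$
(\cite[Theorem~2.1]{vevi}).
\end{enumerate}

\section{Preliminary results}\label{sec:preliminary}

\subsection{Induced modules and Koszul complexes}

Recall that a sequence $a_1,\dots,a_c$ is \emph{weakly regular} on a module $M$ if
each $a_j$ acts injectively on $M/(a_1,\dots,a_{j-1})M$.

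\begin{definition}
Let $U\subseteq G$ be a subtorus. An $\R G$-module is \emph{$U$-induced} if it is
isomorphic to $N\otimes_{\R(G/U)}\R G$ for some $\R(G/U)$-module $N$.
\end{definition}

\begin{lemma}\label{lem:induced}
Suppose that the characters $\chi_1,\dots,\chi_e$ of $G$ have linearly independent
restrictions to $U$. Then $1-\chi_1,\dots,1-\chi_e$ is weakly regular on every
direct summand of a $U$-induced module.
\end{lemma}

\begin{proof}
The subgroup of $\widehat G$ generated by $\widehat{G/U}$ and the $\chi_j$ is the
direct sum of $\widehat{G/U}$ and the free abelian group on the $\chi_j$, and
$\R G$ is free over its group ring. So, as a module over
$\Lambda = \ZZ[\chi_1^{\pm1},\dots,\chi_e^{\pm1}]$, the module
$N\otimes_{\R(G/U)}\R G$ is a direct sum of copies of $N\otimes_\ZZ\Lambda$. On
the latter the sequence is visibly weakly regular, and this property passes to
direct sums and direct summands.
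\end{proof}

Given a list $\chi = (\chi_1,\dots,\chi_c)$ of characters and an $\R G$-module
$M$, consider the cochain Koszul complex of $1-\chi_1,\dots,1-\chi_c$ with
coefficients in $M$, placed in degrees $0,\dots,c$. We call $g_\chi(M)$ the lowest
degree in which it has nonzero cohomology, and set $g_\chi(M) = \infty$ if it is
exact. Thus $g_\chi(M)\ge1$ means that no nonzero element of $M$ is killed by all
the $1-\chi_j$.

\begin{lemma}\label{lem:grade}\hfil
\begin{enumeratei}
\item If $0\to M'\to M\to M''\to0$ is exact, then
    \[
    g_\chi(M')\ge\min\{g_\chi(M),\,g_\chi(M'')+1\},\qquad
    g_\chi(M'')\ge\min\{g_\chi(M),\,g_\chi(M')-1\}.
    \]
\item The sequence $1-\chi_1,\dots,1-\chi_c$ is weakly regular on $M$ if and only
if $g_{(\chi_1,\dots,\chi_j)}(M)\ge j$ for $j = 1,\dots,c$.
\item If $\chi_1,\dots,\chi_c$ are linearly independent and $M$ is $U$-induced,
then $g_\chi(M)\ge c-\codim U$.
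\end{enumeratei}
\end{lemma}

\begin{proof}
Part (i) follows from the long exact sequence in Koszul cohomology.

The Koszul complex for $(\chi_1,\dots,\chi_j)$ is the homotopy fiber of
multiplication by $1-\chi_j$ on the one for $(\chi_1,\dots,\chi_{j-1})$. If the
latter has cohomology only in degree $j-1$, then the former has no cohomology
below degree $j-1$, and in degree $j-1$ its cohomology is the kernel of $1-\chi_j$
on $M/(1-\chi_1,\dots,1-\chi_{j-1})M$. This gives (ii), by induction.

The same description shows that lengthening the list cannot decrease $g_\chi$.
In the situation of (iii), at least $c-\codim U$ of the characters have linearly
independent restrictions to $U$. So (iii) follows from (ii) and
Lemma~\ref{lem:induced}.
\end{proof}

\subsection{Restriction to subgroups}

The following argument is the one underlying the spectral sequence of
\cite{merk}.

\begin{lemma}\label{lem:subgroups}
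Let $X$ be a $G$-space and $\chi_1,\dots,\chi_c$ linearly independent characters.
Let $H_j$ be the intersection of the kernels of $\chi_1,\dots,\chi_j$. Then
$1-\chi_1,\dots,1-\chi_c$ is weakly regular on $\K(X,G)$ if and only if all the
restrictions $\K(X,G)\to\K(X,H_j)$ are surjective. In this case
    \[
    \K(X,H_c) = \K(X,G)\otimes_{\R G}\R H_c .
    \]
\end{lemma}

\begin{proof}
Set $H_0 = G$. The character $\chi_j$ has infinite order on $H_{j-1}$, so it
identifies $H_{j-1}/H_j$ with $\gm$. Let $H_{j-1}$ act on $\mathbb{A}^1$ through
$\chi_j$, and apply (K1) and (K5) to the zero section of $X\times\mathbb{A}^1$. We
get an exact sequence
    \[
    \cdots\to\K[i](X,H_{j-1})\xrightarrow{\,1-\chi_j^{-1}\,}\K[i](X,H_{j-1})
    \to\K[i](X,H_j)\to\K[i-1](X,H_{j-1})\to\cdots
    \]
Hence $\K(X,H_{j-1})\to\K(X,H_j)$ is surjective if and only if $1-\chi_j$ is
injective on $\K(X,H_{j-1})$, and then $\K(X,H_j)$ is the cokernel of $1-\chi_j$.
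We conclude by induction on $j$.
\end{proof}

\section{Actions with enough limits are formal}\label{sec:limits}

\subsection{Limits over an arbitrary base}

If $A$ is a discrete valuation ring over $S$ with fraction field $L$, then $X(A)$
is a subset of $X(L)$, because $X$ is separated.

\begin{definition}\label{def:limits}
A one-parameter subgroup $\lambda\colon\gm\to G$ \emph{has limits} on $X$ if
$\lambda(t)x\in X(A)$ for every discrete valuation ring $A$ over $S$, every
$x\in X(A)$ and every nonzero $t\in A$. The action \emph{has enough limits} if
the lattice of one-parameter subgroups has a basis all of whose elements have
limits.
\end{definition}

Both properties pass to invariant closed subspaces. By the valuative criterion,
every $\lambda$ has limits when $X$ is proper over $S$. More generally, $\lambda$
has limits when $X$ has a proper equivariant morphism to a space on which the
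action of $\lambda$ extends to the multiplicative monoid $\mathbb{A}^1$.

\begin{proposition}\label{prop:compare}
Let $X$ be a smooth separated scheme of finite type over a field $k$. Suppose that
the lattice of one-parameter subgroups is spanned over $\QQ$ by those $\lambda$ for
which $\lim_{t\to0}\lambda(t)x$ exists for all $x\in X(\overline k)$. Then the
action has enough limits.
\end{proposition}

The hypothesis holds for the actions of \cite[Definition~5.8]{vevi}, where such
$\lambda$ are required to be Zariski dense.

\begin{proof}
Since $X$ is a scheme, a point of $X(L)$ lies in $X(A)$ as soon as it extends over
some valuation ring that dominates $A$. Indeed, the closed point then lands in an
affine open subset, whose functions take values in $A$.

Take $\lambda$ as in the statement, $x\in X(A)$ and $t\in A\setminus\{0\}$. We
claim that $\lambda(t)x\in X(A)$. Extend the valuation to a valuation $v$ of
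$\overline L$, with value group $\QQ$ and ring $\overline A\supseteq\overline k$.
Choose compatible roots $t^s$ for $s\in\QQ$, and set $x_s = \lambda(t^s)x$.

By Sumihiro's theorem \cite{sumihiro}, $X_{\overline k}$ is covered by finitely
many $\lambda$-invariant affine open subsets $W_j$. Choose finitely many
homogeneous generators $f$ for the coordinate ring of each $W_j$, so that
$f(\lambda(u)y) = u^{w(f)}f(y)$. The set $I_j$ of those $s\in\QQ$ with
$x_s\in W_j(\overline A)$ is either empty or defined by the inequalities
    \[
    v\bigl(f(x)\bigr)+s\,w(f)\,v(t)\ge0 .
    \]
So $I = \bigcup_jI_j$ is a finite union of closed intervals with rational or
infinite endpoints, and $0\in I$.

Let $W_j^+\subseteq W_j$ be the zero locus of the generators of negative weight.
The union of the $W_j^+$ is constructible and contains all closed points, by the
hypothesis on $\lambda$; so it is all of $X_{\overline k}$. Now let $s\in I$. The
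special point of $x_s$ lies in some $W_j^+$. Then $s\in I_j$, and the inequalities
with $w(f)<0$ are strict at $s$. Hence $s+\epsilon\in I_j$ for small
$\epsilon>0$. It follows that $I$ contains every $s\ge0$, and $s = 1$ gives the
claim.

The set of one-parameter subgroups having limits is clearly closed under
addition. If it contains $m\lambda$ with $m>0$, then it contains $\lambda$, as one
sees by adjoining an $m$-th root of $t$. So it contains all the lattice points of
a rational cone of maximal dimension, and among these there is a basis of the
lattice.
\end{proof}

\subsection{The closure of the graph}

\begin{proof}[Proof of Theorem~\ref{main:formal}]
Use a basis $\lambda_1,\dots,\lambda_n$ of one-parameter subgroups having limits to
identify $T$ with $\gm^n\subseteq\mathbb{A}^n$. Let
    \[
    Z\subseteq\mathbb{A}^n\times X\times X
    \]
be the scheme-theoretic closure of the graph
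$\{(t,x,tx) : t\in T,\ x\in X\}$. Call $p\colon Z\to\mathbb{A}^n\times X$ the
projection onto the first two factors, and $q\colon Z\to X$ the projection onto the
third. As $X$ is separated, $p$ is an isomorphism over $T\times X$.

We claim that $p$ is proper. It is a separated morphism of finite type between
noetherian algebraic spaces. So it suffices to check the valuative criterion for
discrete valuation rings $A$ whose generic point maps to the graph, which is a
dense open subspace of $Z$ (this is the refined noetherian valuative criterion of
\cite{stacks}). We are then given $x\in X(A)$ and nonzero elements
$t_1,\dots,t_n$ of $A$, and we must show that
$\lambda_1(t_1)\cdots\lambda_n(t_n)x\in X(A)$. This follows by applying
Definition~\ref{def:limits} $n$ times.

Choose a homomorphism $G\to T$, written $g\mapsto\bar g$, that is the identity on
$T$. Set $\widetilde G = G\times T$, and define
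    \[
    \beta\colon\widetilde G\to G,\quad\beta(g,\tau) = \tau\bar g^{-1}g,
    \qquad\qquad
    \delta\colon G\to\widetilde G,\quad\delta(g) = (g,\bar g).
    \]
Then $\beta\delta$ is the identity. Let $\widetilde G$ act on
$\mathbb{A}^n\times X\times X$ by
    \[
    (g,\tau)\cdot(t,x,y) = \bigl(\tau\bar g^{-1}t,\ gx,\ \beta(g,\tau)y\bigr).
    \]
This action preserves the graph. It therefore preserves $Z$, because
$\widetilde G$ is flat.

The morphism $q$ is equivariant along $\beta$. So it pulls back a $G$-equivariant
perfect complex on $X$ to a $\widetilde G$-equivariant perfect complex on $Z$. Since
$p$ is proper, $\mathrm{R}p_*$ sends the latter to a complex with bounded coherent
cohomology on the regular space $\mathbb{A}^n\times X$. Let $\widetilde G$ act on $X$
through its first factor. Then $\pi\colon\mathbb{A}^n\times X\to X$ is a
$\widetilde G$-equivariant vector bundle, and by (K1) we may define
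    \[
    \sigma = (\pi^*)^{-1}p_*q^*\colon\K(X,G)\longrightarrow\K(X,\widetilde G).
    \]
By the projection formula, $\sigma$ is $\R G$-linear if $\R G$ acts on the target
through $\beta^*$.

Let us compute $\delta^*\sigma$. Restriction along $\delta$ commutes with $p_*$ and
$\pi^*$. Through $\delta$, the group $G$ acts trivially on $\mathbb{A}^n$, and in the
given way on both copies of $X$. So the section $e\colon x\mapsto(1,x)$ of $\pi$ is
$G$-equivariant, and $e^*$ is the inverse of $\pi^*$. This section lands in the
open subspace $T\times X$, over which $p$ is an isomorphism, and $qp^{-1}e$ is the
identity of $X$. Hence
    \[
    \delta^*\sigma = e^*p_*q^* = \mathrm{id}.
    \]

Finally, (K2) gives $\K(X,\widetilde G) = \K(X,G)\otimes\R T$, while our retraction
gives $\R G = \R(G/T)\otimes\R T$. Through $\beta^*$, the ring $\R(G/T)$ acts on the
first factor of $\K(X,G)\otimes\R T$, and $\R T$ acts on the second. So
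$\K(X,\widetilde G)$ is the $\R G$-module $\K(X,G)\otimes_{\R(G/T)}\R G$, and
$\delta^*$ is the multiplication map.
\end{proof}

\section{The resolution by fixed loci}\label{sec:resolution}

In this section $X$ is an arbitrary $G$-space.

\subsection{The Atiyah--Bredon complex}

The union of the fixed loci of the subtori of a given codimension is usually
singular. In place of its K-theory we use a homotopy limit involving only regular
spaces.

Let $\cP$ be the set consisting of the trivial subgroup, of $T$, and of the toral
parts of all intersections of stabilizers. It is finite by (K3), and we order it by
inclusion. For any two subtori $U$ and $V$ there is a smallest element $U\vee V$ of
$\cP$ containing both. We have
    \begin{equation}\label{eq:join}
    (X^U)^V = X^{U\vee V},
    \end{equation}
since the two sides are reduced closed subspaces with the same geometric points.

Restriction makes $U\mapsto\spK(X^U,G)$ a covariant functor on $\cP$. Set
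    \[
    L_i = \holim_{U\in\cP,\ \codim U\le i}\spK(X^U,G),\qquad
    C_U = \fib\Bigl(\spK(X^U,G)\to\holim_{U'\in\cP,\ U'\supsetneq U}
    \spK(X^{U'},G)\Bigr).
    \]
We have $L_{-1} = 0$ and $L_n = \spK(X,G)$. The elements of codimension $i$ are
minimal in the poset defining $L_i$, and no two of them are comparable. Hence the
fiber of $L_i\to L_{i-1}$ is
    \[
    C^i = \bigoplus_{U\in\cP,\ \codim U = i}C_U .
    \]
Let $F^i$ be the fiber of $\spK(X,G)\to L_{i-1}$. Then $F^0 = \spK(X,G)$ and
$F^{n+1} = 0$, and there are fiber sequences
    \begin{equation}\label{eq:fiber}
    F^{i+1}\longrightarrow F^i\longrightarrow C^i .
    \end{equation}

\begin{definition}
We set $\AB^i = \pi_{*-i}C^i$. The differentials of the complex \eqref{eq:AB} are
the map $\pi_*F^0\to\pi_*C^0$ and the composites
$\pi_{*-i}C^i\to\pi_{*-i-1}F^{i+1}\to\pi_{*-i-1}C^{i+1}$.
\end{definition}

Thus $\AB^0 = \K(X^T,G)$. If $\codim U = 1$, then $C_U$ is the fiber of
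$\spK(X^U,G)\to\spK(X^T,G)$, and the corresponding component of $\AB^0\to\AB^1$ is
the boundary map. A subtorus $U$ of codimension~1 that is not in $\cP$ has
$X^U = X^T$. Therefore
    \begin{equation}\label{eq:kernel}
    \ker(\AB^0\to\AB^1) = \bigcap_{\codim U = 1}
    \operatorname{im}\bigl(\K(X^U,G)\to\K(X^T,G)\bigr).
    \end{equation}

\begin{proposition}\label{prop:terms}
Let $U\in\cP$.
\begin{enumeratei}
\item The $\R G$-module $\pi_*C_U$ is $U$-induced.
\item If $\fp$ is a prime of\/ $\R G$ with $\codim G_\fp<\codim U$, then
$(\pi_*C_U)_\fp = 0$.
\end{enumeratei}
\end{proposition}

\begin{proof}
The torus $U$ acts trivially on all the spaces that occur in the definition of
$C_U$. Let $C'_U$ be defined in the same way, with the group $G/U$ in place of $G$.
Homotopy limits of spectra over a finite poset commute with direct sums, so (K2)
gives $\pi_*C_U = \pi_*C'_U\otimes_{\R(G/U)}\R G$. This proves (i).

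For (ii), let $V$ be the toral part of $G_\fp$. It is not contained in $U$, since it
has larger dimension. So $W = U\vee V$ contains $U$ strictly. By (K4) and
\eqref{eq:join}, restriction to the fixed loci of $V$ identifies $(\pi_*C_U)_\fp$
with the localization at $\fp$ of the homotopy of the fiber of
    \begin{equation}\label{eq:cofinal}
    \spK(X^W,G)\longrightarrow\holim_{U'\supsetneq U}\spK(X^{U'\vee V},G).
    \end{equation}
The map $U'\mapsto U'\vee V$, from $\{U'\in\cP : U'\supsetneq U\}$ to
$\{W'\in\cP : W'\supseteq W\}$, is left adjoint to the inclusion. Hence composing a
diagram with it does not change the homotopy limit. The second poset has the
initial element $W$, so \eqref{eq:cofinal} is an equivalence.
\end{proof}

\subsection{The resolution theorem}

\begin{proof}[Proof of Theorem~\ref{main:resolution}]
The subgroups in (iii) are precisely the intersections of the kernels of at most $d$
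linearly independent characters. So (ii) and (iii) are equivalent, by
Lemma~\ref{lem:subgroups}.

For a list $\chi$ of $c$ linearly independent characters,
Proposition~\ref{prop:terms}~(i) and Lemma~\ref{lem:grade}~(iii) give
    \begin{equation}\label{eq:gradeAB}
    g_\chi(\AB^i)\ge c-i .
    \end{equation}

Assume (i), and take such a list with $1\le c\le d$. Let $B^i\subseteq\AB^i$ be the
image of the incoming differential, so that $B^0\simeq\K(X,G)$. Since $B^{c-1}$ is a
submodule of $\AB^{c-1}$, we have $g_\chi(B^{c-1})\ge1$. For $i\le c-2$ there are
exact sequences
    \[
    0\longrightarrow B^i\longrightarrow\AB^i\longrightarrow B^{i+1}\longrightarrow0 .
    \]
By Lemma~\ref{lem:grade}~(i), \eqref{eq:gradeAB} and descending induction on $i$, we
get $g_\chi(B^i)\ge c-i$. In particular $g_\chi(\K(X,G))\ge c$. As this holds for all
lists of length at most $d$, Lemma~\ref{lem:grade}~(ii) yields (ii).

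Now assume (ii). We show by induction on $i$ that for $0\le i\le d-1$ the map
$\pi_*F^{i+1}\to\pi_*F^i$ is zero. Equivalently, \eqref{eq:fiber} gives a short exact
sequence
    \begin{equation}\label{eq:short}
    0\longrightarrow\pi_*F^i\longrightarrow\pi_*C^i\longrightarrow
    \pi_{*-1}F^{i+1}\longrightarrow0 .
    \end{equation}
Suppose that this is known for all indices smaller than $i$, and that the image $J$
of $\pi_*F^{i+1}\to\pi_*F^i$ is not zero. Since $\R G$ is noetherian, $J$ has an
associated prime $\fp$. Then $(\pi_*F^{i+1})_\fp\ne0$. The spectrum $F^{i+1}$ is a
finite extension of spectra $C_U$ with $\codim U\ge i+1$, so
Proposition~\ref{prop:terms}~(ii) shows that $\codim G_\fp\ge i+1$. Choose a list
$\chi$ of $c = i+1$ linearly independent characters with $1-\chi_j\in\fp$ for all $j$.
Some nonzero element of $J$ is killed by $\fp$; hence $g_\chi(\pi_*F^i) = 0$.

On the other hand, $c\le d$, so $g_\chi(\pi_*F^0)\ge c$ by (ii). Apply
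Lemma~\ref{lem:grade}~(i) and \eqref{eq:gradeAB} to the sequences \eqref{eq:short}
with indices $0,\dots,i-1$. We find successively that $g_\chi(\pi_*F^j)\ge c-j$ for
$j\le i$. In particular $g_\chi(\pi_*F^i)\ge1$. This contradiction completes the
induction.

Splicing the sequences \eqref{eq:short} together, we obtain (i). If $d = n$, then
$F^n = C^n$, and we obtain the exactness of the whole complex \eqref{eq:AB}.

Finally, if the action has enough limits, $\K(X,G)$ is a direct summand of a
$T$-induced module, by Theorem~\ref{main:formal}. So (ii) holds for $d = n$, by
Lemma~\ref{lem:induced}.
\end{proof}

\begin{corollary}\label{cor:main}
Suppose that the action of $G$ on $X$ has enough limits.
\begin{enumeratei}
\item The restriction $\K(X,G)\to\K(X^T,G)$ is injective, and its image is the
right-hand side of \eqref{eq:kernel}.
\item If $H\subseteq G$ and $G/H$ is a torus, then
$\K(X,H) = \K(X,G)\otimes_{\R G}\R H$, and
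$\operatorname{Tor}_j^{\R G}\bigl(\K(X,G),\R H\bigr) = 0$ for $j>0$.
\end{enumeratei}
\end{corollary}

\begin{proof}
Part (i) is exactness of \eqref{eq:AB} at its first two terms. For (ii), let
$\chi_1,\dots,\chi_c$ be a basis of $\widehat{G/H}$. The Koszul complex of the
$1-\chi_j$ is a free resolution of $\R H$ over $\R G$, and the $1-\chi_j$ form a
weakly regular sequence on $\K(X,G)$. This gives the vanishing, and
Lemma~\ref{lem:subgroups} gives the rest.
\end{proof}

The conditions of Theorem~\ref{main:resolution} are different for different values
of $d$. The spaces used for this purpose in \cite{afp1} work here too.

\begin{example}
Let $S$ be regular and $0\le d<n$. Let $T = \gm^n$ act on
$Y = (\mathbb{P}^1)^{d+1}$ through its first $d+1$ coordinates $t_1,\dots,t_{d+1}$,
and let $X$ be the complement of the sections $(0,\dots,0)$ and
$(\infty,\dots,\infty)$.

For $H\subseteq T$, set $\Lambda_H = \K(S)\otimes\R H$. Then $\K(Y,H)$ is free over
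$\Lambda_H$ on the squarefree monomials in the classes $x_j$ of the divisors at $0$.
With a suitable sign convention for the action, pushforward from the two sections is
the map
    \[
    (a,b)\longmapsto a\prod_jx_j+b\prod_j\bigl((1-t_j)+t_jx_j\bigr).
    \]
Its kernel is isomorphic to the set of $b\in\Lambda_H$ killed by all the $1-t_j$. For
$H = T$ this kernel is zero, so $\K(Y,T)\to\K(X,T)$ is onto. The map
$\K(Y,T)\to\K(Y,H)$ is also onto. By the localization sequence, then,
$\K(X,T)\to\K(X,H)$ is onto exactly when the kernel for $H$ vanishes.

If $\codim H\le d$, some $t_j$ has infinite order on $H$, and the kernel vanishes. It
does not vanish when $H$ is the intersection of the kernels of the $t_j$. So
condition (iii) holds for $d$ and fails for $d+1$.
\end{example}

\section{Comparison with the fixed locus}\label{sec:fixed}

In this section $R = \R\gm = \ZZ[u^{\pm1}]$. The following lemma is a variant of the
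usual argument with Schanuel's lemma and the characteristic sequence of an
endomorphism. All groups in it may be taken to be graded.

\begin{lemma}\label{lem:schanuel}
Let $f\in\ZZ[u]$ have degree $m$, with leading and constant coefficients $\pm1$. Let
$B$ be an abelian group, and $P$ an $R$-module with
    \[
    f\cdot(B\otimes R)\subseteq P\subseteq B\otimes R .
    \]
Suppose that $P$ is a direct summand of an $R$-module of the form $N\otimes R$. Then
    \[
    P/(u-1)P\oplus B^{\oplus m}\simeq B^{\oplus(m+1)} .
    \]
\end{lemma}

\begin{proof}
Choose $R$-linear maps $\sigma\colon P\to N\otimes R$ and
$\mu\colon N\otimes R\to P$ with $\mu\sigma = \mathrm{id}$. The abelian group $R/fR$
is free of rank $m$, so there is an additive map $\rho\colon R\to R$ with
$\rho(fh) = h$ for all $h\in R$. The additive map
    \[
    B\otimes R\longrightarrow P,\qquad b\longmapsto\mu\,(1\otimes\rho)\,\sigma(fb),
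    \]
is the identity on $P$. Hence the projection of $B\otimes R$ onto
$Q = (B\otimes R)/P$ has an additive section $s$.

Consider the fibered product $\Pi$ of the surjection $B\otimes R\to Q$ with the
multiplication map $Q\otimes R\to Q$. Here $R$ acts on $Q\otimes R$ through the
second factor. The projection $\Pi\to Q\otimes R$ has kernel $P$, and it splits,
because $s$ extends to an $R$-linear map $Q\otimes R\to B\otimes R$ over $Q$.

The projection $\Pi\to B\otimes R$ also splits, because the map $B\to Q$ induces an
$R$-linear map $B\otimes R\to Q\otimes R$ over $Q$. Its kernel is the kernel of
$Q\otimes R\to Q$. This is isomorphic to $Q\otimes R$, through the injective map
$x\otimes h\mapsto x\otimes uh-ux\otimes h$. Therefore
    \[
    P\oplus(Q\otimes R)\simeq(B\otimes R)\oplus(Q\otimes R).
    \]
Reducing modulo $u-1$, we get $P/(u-1)P\oplus Q\simeq B\oplus Q$.

The surjection $B\otimes R\to Q$ factors through $B\otimes R/fR\simeq B^{\oplus m}$
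and has an additive section. So $Q$ is a direct summand of $B^{\oplus m}$, and it
remains to add a complement to both sides.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:stable}]
Suppose first that $T = \gm$. Let $i\colon X^T\to X$ be the inclusion, and set
$B = \K(X^T)$ and $P = \K(X,T)$. By Corollary~\ref{cor:main}, $i^*$ embeds $P$ in
$\K(X^T,T) = B\otimes R$, and $P/(u-1)P = \K(X)$. By Theorem~\ref{main:formal}, $P$
is a direct summand of $P\otimes R$. To apply Lemma~\ref{lem:schanuel}, we only have
to find $f$.

Let $N$ be the normal bundle of $X^T$, and $N^0$ the complement of its zero section.
By (K3) there are no fixed points in $N^0$. Let $\mathfrak{a}\subseteq R$ be the
annihilator of $1\in\K[0](N^0,T)$. By (K4), every prime containing $\mathfrak{a}$
contains $1-u^a$ for some $a>0$. There are finitely many minimal such primes, so
$\mathfrak{a}$ contains a polynomial $f = (1-u^a)^k$ with $a,k>0$.

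By (K1) and (K5), applied to the zero section of $N$, we can write
$f = \lambda_{-1}(N^\vee)\,c$ with $c\in\K[0](X^T,T)$. Then (K5) gives
$fb = i^*i_*(cb)$ for every $b\in B\otimes R$. So $f\cdot(B\otimes R)\subseteq P$, and
the lemma proves the theorem in this case.

In general, choose a basis $\lambda_1,\dots,\lambda_n$ of one-parameter subgroups
having limits, and let $X_j$ be the locus fixed by $\lambda_1,\dots,\lambda_j$. It is
regular, and $\lambda_{j+1}$ has limits on it. Write $A\sim B$ if
$A\oplus B^{\oplus m}\simeq B^{\oplus(m+1)}$ for some $m\ge1$. We have just shown that
$\K(X_j)\sim\K(X_{j+1})$, so it suffices to see that this relation is transitive.

Suppose that $A\oplus B^{\oplus m}\simeq B^{\oplus(m+1)}$ and
$B\oplus C^{\oplus k}\simeq C^{\oplus(k+1)}$. Adding $C^{\oplus mk}$ to the first
isomorphism, we get
    \[
    A\oplus C^{\oplus m(k+1)}\simeq B\oplus C^{\oplus m(k+1)}
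    \simeq C^{\oplus(m(k+1)+1)},
    \]
as required. The last assertion of the theorem follows from the structure theorem for
finitely generated abelian groups.
\end{proof}

\section{Actions of reductive groups}\label{sec:reductive}

Let $\Gamma$ be a split reductive group scheme over $S$, with split maximal torus $T$
and Borel subgroup $B\supseteq T$. Let $X$ be a $\Gamma$-space. The quotient $B/T$ is an
iterated equivariant torsor under vector bundles, so (K1) gives
    \[
    \K(X,T) = \K(X,B) = \K(X\times\Gamma/B,\Gamma).
    \]
Under this identification, restriction from $\Gamma$ to $T$ is the pullback along
$\pi\colon X\times\Gamma/B\to X$. It is injective, because
$\mathrm{R}\pi_*\mathcal{O} = \mathcal{O}$ and hence $\pi_*\pi^* = \mathrm{id}$.

For a simple root $\alpha$, let $P_\alpha\supseteq B$ be the minimal parabolic
subgroup, and
$\pi_\alpha\colon X\times\Gamma/B\to X\times\Gamma/P_\alpha$ the projection. The
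\emph{Demazure operator} is the endomorphism $D_\alpha = \pi_\alpha^*\pi_{\alpha*}$ of
$\K(X,T)$.

Let $U_\alpha$ be the toral part of the kernel of $\alpha$. Then
$\Gamma_\alpha = \mathrm{Z}_\Gamma(U_\alpha)$ is a Levi subgroup of $P_\alpha$, and
$P_\alpha/B = \Gamma_\alpha/(B\cap\Gamma_\alpha)$. So $D_\alpha$ is also the operator
$\pi^*\pi_*$ for the group $\Gamma_\alpha$. In particular it is defined for every
$\Gamma_\alpha$-space $Y$, it commutes with $\Gamma_\alpha$-equivariant pullbacks, and
it is the identity on the image of $\K(Y,\Gamma_\alpha)$.

The next lemma is the algebraic form of a result of \cite{hls}.

\begin{lemma}\label{lem:demazure}
If $a\in\K(X,T)$ is fixed by $D_\alpha$ for every simple root $\alpha$, then $a$ comes
from $\K(X,\Gamma)$.
\end{lemma}

\begin{proof}
Let $\alpha_1,\dots,\alpha_l$ correspond to a reduced expression for the longest
element of the Weyl group. By flat base change, $D_{\alpha_1}\cdots D_{\alpha_l}$ is
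given by the Bott--Samelson correspondence
    \[
    \phi\colon\Gamma/B\times_{\Gamma/P_{\alpha_1}}\Gamma/B\times\cdots
    \times_{\Gamma/P_{\alpha_l}}\Gamma/B\longrightarrow\Gamma/B\times\Gamma/B,
    \]
multiplied by $X$. Over an algebraically closed field we have
$\mathrm{R}\phi_*\mathcal{O} = \mathcal{O}$ (\cite[Theorem~3.4.3]{brku}). The source and
target of $\phi$ come from smooth projective schemes over $\ZZ$, so the same equality
holds over $\ZZ$, and after any base change. By the projection formula,
$D_{\alpha_1}\cdots D_{\alpha_l} = \pi^*\pi_*$. Hence $a = \pi^*\pi_*a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:reductive}]
The restriction $\K(X,\Gamma)\to\K(X^T,T)$ is the composite of $\pi^*$ with the
injective map of Corollary~\ref{cor:main}~(i), so it is injective. It factors through
each of the rings $\K(X^U,\mathrm{Z}_\Gamma(U))$.

Conversely, take an element of $\K(X^T,T)$ that lies in the images of all these rings.
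By Corollary~\ref{cor:main}~(i), it is the restriction of some $a\in\K(X,T)$. Fix a
simple root $\alpha$, and set $Y = X^{U_\alpha}$. By hypothesis there is a class
$b\in\K(Y,T)$ that comes from $\K(Y,\Gamma_\alpha)$ and agrees with $a$ on $X^T$. The
action of $T$ on $Y$ has enough limits, so $a|_Y = b$, again by
Corollary~\ref{cor:main}~(i). Therefore
    \[
    (D_\alpha a-a)|_Y = D_\alpha b-b = 0 .
    \]
Since $Y$ contains $X^T$, it follows that $D_\alpha a = a$. By
Lemma~\ref{lem:demazure}, the class $a$ comes from $\K(X,\Gamma)$.
\end{proof}

\end{document}
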